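\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title[Sharp conditions for well-posedness]{Sharp conditions for the well-posedness of semilinear stochastic equations with measurable drift on Banach spaces}
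\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which $A$ and $G$ the equation
\[ dX(t)=[AX(t)+F(t,X(t))]dt+GdW_H(t) \]
on a separable Banach space $E$ is weakly well-posed for every bounded, measurable $F$. Let $\varphi(t)$ be the cost of null controllability of $(A,G)$ in time $t$. Kunze proved that $\int_0^1\varphi(t)\,dt<\infty$ is sufficient. We show that the condition $\varphi(t)=o(1/t)$ is always necessary, and that it is sufficient if $A$ generates a quasi-contraction semigroup on a Hilbert space or on a $2$-uniformly convex space. On an arbitrary space $\int_0^1t\varphi(t)^2\,dt<\infty$ suffices, and this test is sharp. For diagonal equations we obtain a necessary and sufficient condition on every Banach space.
\end{abstract}

\maketitle

\section{Introduction}
This article is concerned with the stochastic equation
\begin{equation}\label{eq.main}
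dX(t)=\big[AX(t)+F(t,X(t))\big]dt+GdW_H(t)
\end{equation}
on a real, separable Banach space $E$, driven by a cylindrical Wiener process $W_H$ on a separable Hilbert space $H$. By a \emph{drift} we mean a bounded Borel map $F:[0,\infty)\times E\to E$. It is \emph{autonomous} if it does not depend on $t$. As in \cite{kunze}, we call \eqref{eq.main} equation $[A,F,G]$. We say that it is \emph{well-posed} if for every initial distribution it has a weak solution which is unique in law, see Section \ref{sect.prelim}. Our only standing assumption is that the linear equation can be solved in $E$.

\begin{hyp}\label{h.standing}
The space $E$ is continuously embedded in a separable Banach space $\tilde E$, and $G\in\cL(H,\tilde E)$. The operator $A$ generates a strongly continuous semigroup $\bS$ on $\tilde E$ which restricts to a strongly continuous semigroup on $E$. The process $Z(t):=\int_0^tS(t-s)G\,dW_H(s)$ has a version with continuous paths in $E$.
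\end{hyp}

Let $H_{Q_t}$ be the Cameron--Martin space of the law of $Z(t)$ and put
\[ \varphi(t):=\|S(t)\|_{\cL(E,H_{Q_t})}, \]
with $\varphi(t)=\infty$ if $S(t)E\not\subset H_{Q_t}$. This nonincreasing function is the cost of null controllability of $(A,G)$. It is also the rate in the gradient estimate for the Ornstein--Uhlenbeck semigroup.

On Hilbert spaces, uniqueness in law was derived from an integrable gradient estimate by G\c{a}tarek and Go{\l}dys \cite{gg} and by Chojnowska-Michalik and Go{\l}dys \cite{cmg}. Kunze \cite[Theorem 1.1]{kunze} treated general Banach spaces. He proved that $[A,F,G]$ is well-posed for every autonomous drift, with a strongly Feller and irreducible transition semigroup, if
\begin{equation}\label{eq.kunze}
\int_0^1\varphi(t)\,dt<\infty
\end{equation}
and $\bS$ is smoothing from $\tilde E$ to $E$ with $\int_0^1\|S(t)\|^2_{\cL(\tilde E,E)}dt<\infty$.\smallskip

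We remove the smoothing assumption, replace \eqref{eq.kunze} by sharp conditions and prove a converse. The sharp condition depends on the geometry of $E$. For $2\le q<\infty$ we say that $(\mathrm C_q)$ holds if there are an equivalent norm on $E$ and constants $c>0$, $\omega\ge0$ such that
\begin{equation}\label{eq.convex}
\Big\|\frac{x+y}2\Big\|^q+c\Big\|\frac{x-y}2\Big\|^q\le\frac{\|x\|^q+\|y\|^q}2
\quad\text{and}\quad \|S(t)x\|\le e^{\omega t}\|x\|
\end{equation}
for all $x,y\in E$ and $t\ge0$. The first inequality is $q$-uniform convexity. It holds with $q=2$ in Hilbert spaces and with $q=\max\{p,2\}$ in $L^p$ for $1<p<\infty$, see \cite{bcl}.

\begin{thm}\label{t.main}
Assume Hypothesis \ref{h.standing}.
\begin{enumerate}
\item Suppose that one of the following holds:
\begin{enumerate}
\item $\int_0^1t\varphi(t)^2\,dt<\infty$;
\item $(\mathrm C_q)$ holds for some $q>2$, and $\int_0^1(t\varphi(t))^r\frac{dt}t<\infty$, where $\frac1r=\frac12-\frac1q$;
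\item $(\mathrm C_2)$ holds, and $t\varphi(t)\to0$ as $t\downarrow0$.
\end{enumerate}
Then $[A,F,G]$ is well-posed for every drift $F$. If $F$ is autonomous, the transition semigroup is strongly Feller and irreducible.
\item Suppose that $t\varphi(t)$ does not tend to $0$ as $t\downarrow0$. Then there is a drift of the form $F(t,x)=\sin(\dual{x}{\ell(t)})\,e(t)$, with $\ell(t)\in E^*$ and $e(t)\in E$, such that from every initial point $[A,F,G]$ has two solutions with different laws.
\end{enumerate}
In particular, under $(\mathrm C_2)$, equation $[A,F,G]$ is well-posed for every drift if and only if $\varphi(t)=o(1/t)$.
\end{thm}

Since $t\varphi(t)\le\int_0^t\varphi$, condition \eqref{eq.kunze} implies (a). For $\varphi(t)\asymp t^{-1}|\log t|^{-\beta}$, condition \eqref{eq.kunze} means $\beta>1$, while (a), (b) and (c) mean $\beta>\frac12$, $\beta>\frac12-\frac1q$ and $\beta>0$. The semigroup need not be analytic, and $A$ and $G$ need not commute. Part (2) covers the case $\varphi=\infty$, so the strong Feller property of the linear equation is itself necessary.

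For diagonal equations we can dispense with the geometric assumption, and the converse holds for autonomous drifts. We call $(A,G)$ \emph{diagonal} if there are biorthogonal sequences $(e_j)\subset E$ and $(e_j^*)\subset\tilde E^*$ with the following properties. The $e_j$ span a dense subspace of $E$ and the $e_j^*$ separate the points of $E$. We have $S(t)^*e_j^*=e^{-\lambda_jt}e_j^*$ with $0<\lambda_j\to\infty$. The vectors $G^*e_j^*$ are pairwise orthogonal, with norms $g_j>0$.

\begin{thm}\label{t.diag}
Assume Hypothesis \ref{h.standing} and let $(A,G)$ be diagonal. The following are equivalent.
\begin{enumerate}
\item $[A,F,G]$ is well-posed for every drift.
\item $[A,F,G]$ is well-posed for every autonomous drift.
\item We have
\begin{equation}\label{eq.compact}
\lim_{N\to\infty}\ \sup_{\|x\|_E\le1}\ \sum_{j\ge N}\frac{\dual{x}{e_j^*}^2}{\lambda_jg_j^2}=0 .
\end{equation}
\end{enumerate}
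\end{thm}

Condition \eqref{eq.compact} says that the domain of the part of $A$ in $E$ embeds compactly into $H_{Q_1}$. In Section \ref{sect.examples} we deduce that (a) is sharp on $c_0$, that (b) is sharp on $\ell^q$, and that quasi-contractivity cannot be dropped from (c), even on a Hilbert space.

Two questions remain open. We do not know whether the drift in Theorem \ref{t.main}(2) can always be taken autonomous. For non-diagonal equations without $(\mathrm C_2)$ we have no exact criterion; the examples show that the size of $\varphi$ alone cannot provide one.\medskip

The later work known to us on weak uniqueness near the rate $1/t$ concerns self-adjoint $A$ on a Hilbert space, with commuting noise. Bertacco, Orrieri and Scarpa \cite{bos} treat singular drifts in the range where the gradient estimate is integrable. Priola \cite{priola} considered $G=I$ and drifts $(-A)^{1/2}f$, for which the rate is $1/t$. His corrected theorem gives uniqueness for locally H\"older continuous $f$. The closest result is due to Lu, Yang and Li \cite{lyl}. For Priola's equation they obtain well-posedness for continuous $f$ of linear growth and for measurable $f$ at uniform distance less than $1/\sqrt2$ from a constant. For the Dirichlet Laplacian on an interval they construct non-unique solutions with drifts $(-A)^\gamma f$, $\gamma>\frac12$. In the self-adjoint, commuting Hilbert space setting, case (c) above is close to their Proposition 2.4. Pathwise uniqueness, for which we refer to \cite{dfpr,lyl}, is not studied here.\medskip

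Our proof does not perturb in the supremum norm, as \cite{kunze} does. Following the scheme of \cite[Proposition 2.4]{lyl}, we work with the density of the occupation measure of a solution relative to that of the linear equation. The estimate behind that scheme uses self-adjointness, and in Section \ref{sect.perturb} we replace it by a control argument. The effect of the drift at time $t$ is reproduced by an adapted control made of pieces on disjoint dyadic intervals. The costs of the pieces add in $\ell^2$, which gives (a). For (b) and (c) we use pieces built from kernels of mean zero and a telescoping inequality of Austin, Naor and Tessera \cite[Lemma 3.1]{ant}.

Well-posedness is deduced in Section \ref{sect.well}, and the two converse statements are proved in Section \ref{sect.non}. In both constructions a sign is passed from fast time scales to slow ones. A cascade of this type between eigenmodes appears in \cite[Theorem 1.2]{lyl}, where the drift beats the noise by a growing factor. Here that factor may stay bounded and the available scales may be arbitrarily sparse, so errors have to be removed by averaging.

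\section{Preliminaries}\label{sect.prelim}
Hypothesis \ref{h.standing} is in force throughout. We write $\|\cdot\|$ for the norms of $E$ and $E^*$ and regard elements of $\tilde E^*$, by restriction, as elements of $E^*$. They separate the points of $E$ and hence generate its Borel $\sigma$-algebra. We put
\[ K:=\sup_{0\le t\le1}\|S(t)\|_{\cL(E)}\ge 1,\qquad (S*f)(t):=\int_0^tS(t-s)f(s)\,ds . \]

\subsection{Cameron--Martin spaces and controls}
For $u\in L^2(0,t;H)$ let $\Phi_tu:=\int_0^tS(t-s)Gu(s)\,ds$. We use the following standard facts, see \cite[Chapters 2 and 3]{bogachev} and \cite{vn}. The space $H_{Q_t}$ is the range of $\Phi_t$. It is compactly embedded in $E$, and its closure is the support of the law of $Z(t)$. For $y\in E$,
\begin{equation}\label{eq.cm}
\begin{aligned}
\|y\|_{H_{Q_t}}&=\min\big\{\|u\|_{L^2(0,t;H)}:\Phi_tu=y\big\}\\
&=\sup\Big\{\dual{y}{x^*}:x^*\in\tilde E^*,\ \int_0^t\|G^*S(s)^*x^*\|_H^2\,ds\le1\Big\},
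\end{aligned}
\end{equation}
all three quantities being infinite if $y\notin H_{Q_t}$. The minimal control depends linearly on $y$. Extending controls by zero shows that $\varphi$ is nonincreasing and that $H_{Q_s}\subset H_{Q_t}$ for $s\le t$.

If $(A,G)$ is diagonal, we write $x_j:=\dual{x}{e_j^*}$ and $w_j:=(\lambda_jg_j^2)^{-1}$. The coordinates of $Z$ are then independent Ornstein--Uhlenbeck processes with variances $g_j^2(1-e^{-2\lambda_jt})/(2\lambda_j)$. Hence
\begin{equation}\label{eq.diagnorm}
t^2\|S(t)x\|_{H_{Q_t}}^2=\sum_j\psi(\lambda_jt)w_jx_j^2,\qquad \psi(s):=\frac{2s^2}{e^{2s}-1}\le C\min\{s,s^{-1}\}.
\end{equation}

\subsection{Solutions}
A \emph{solution} of $[A,F,G]$ consists of a filtered probability space, a cylindrical Wiener process $W_H$ with respect to its filtration $(\cF_t)$, and a continuous adapted $E$-valued process $X$ such that
\begin{equation}\label{eq.mild}
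X=Y+S*f,\qquad\text{where }Y(t):=S(t)X(0)+Z(t),
\end{equation}
and $f(t)=F(t,X(t))$. These are the mild martingale solutions of \cite{kunze}. The equation is well-posed if for every initial distribution there is a solution on $[0,\infty)$ and all such solutions have the same law.

We identify $W_H$ with a sequence of scalar Brownian motions, of which $Z$ is a Borel function. Being a solution is then a property of the law of $(X,W_H)$: equation \eqref{eq.mild} holds, and the increments of $W_H$ after time $t$ are independent of $(X,W_H)|_{[0,t]}$. Thus the usual operations preserve solutions, cf.\ \cite[Chapter 4]{ek}. We may shift time (and the drift with it), multiply $\P$ by an $\cF_0$-measurable density, condition on $X(0)$, and concatenate solutions whose terminal and initial distributions agree.

Let $X$ satisfy \eqref{eq.mild} with any bounded progressive $f$. For $x^*\in\tilde E^*$ and $0\le s\le t$,
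\begin{equation}\label{eq.phase}
\begin{aligned}
\dual{S(t-s)X(s)}{x^*}={}&\dual{S(t)X(0)}{x^*}+\int_0^s\dual{S(t-\sigma)f(\sigma)}{x^*}\,d\sigma\\
&+\int_0^sG^*S(t-\sigma)^*x^*\,dW_H(\sigma).
\end{aligned}
\end{equation}
Let $\cC$ be the span of the functions $\cos\dual{\cdot}{x^*}$ and $\sin\dual{\cdot}{x^*}$ with $x^*\in\tilde E^*$. It separates finite signed measures on $E$. The Ornstein--Uhlenbeck semigroup $\cT$ acts by
\[ \cT(t)e^{i\dual{\cdot}{x^*}}(x)=\exp\Big(i\dual{S(t)x}{x^*}-\frac12\int_0^t\|G^*S(s)^*x^*\|_H^2\,ds\Big). \]
So It\^o's formula and \eqref{eq.phase} give
\begin{equation}\label{eq.duhamel}
\E g(X(t))-\E g(Y(t))=\int_0^t\E\dual{f(s)}{D\cT(t-s)g(X(s))}\,ds,\qquad g\in\cC .
\end{equation}
The \emph{occupation measure} of $X$ on $[0,T]$ is the probability measure $T^{-1}\P(X(t)\in dx)\,dt$.

\begin{lem}\label{l.limit}
Let $F$ be a drift and let $X_n$ be continuous adapted processes whose laws converge weakly on $C([0,T];E)$. Suppose that
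\[ X_n-S(\cdot)X_n(0)-Z-S*F(\cdot,X_n)\to0 \]
uniformly on $[0,T]$ in probability. Assume that either
\begin{enumerate}
\item $F(t,\cdot)$ is continuous for every $t$, or
\item the occupation measures of the $X_n$ have densities with respect to a fixed probability measure $\Gamma$ which are bounded in $L^2(\Gamma)$.
\end{enumerate}
Then the limit is the law of a solution of $[A,F,G]$ on $[0,T]$.
\end{lem}

\begin{proof}
By Skorokhod's theorem, along a subsequence, copies of $(X_n,Z,W_H)$ converge almost surely. The limit $(X,Z,W_H)$ retains the joint law of the last two components and the independence of future increments from the past. It remains to see that $\E\int_0^T\|F(t,X_n(t))-F(t,X(t))\|\,dt\to0$. In case (1) this is dominated convergence. In case (2) the occupation measure of $X$ satisfies the same $L^2$-bound. Approximating $F$ in $L^2(\Gamma;E)$ by bounded continuous maps reduces the claim to case (1).
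\end{proof}

\begin{lem}\label{l.compact}
Let $B$ be a bounded subset of $L^\infty(0,T;E)$. Then $\{S*f:f\in B\}$ is relatively compact in $C([0,T];E)$ if either $S(t)$ is compact on $E$ for all $t>0$, or $B=\{\beta e:\|\beta\|_{L^\infty(0,T)}\le1\}$ for a fixed $e\in L^\infty(0,T;E)$.
\end{lem}

\begin{proof}
We have $(S*f)(t+h)=S(h)(S*f)(t)+O(h)$ uniformly on $B$. By the Arzel\`a--Ascoli theorem it therefore suffices that the values $(S*f)(t)$ form a totally bounded set. In the first case this follows from the same identity. In the second case, approximate $e$ in $L^1$ by simple functions and note that the absolutely convex hull of finitely many orbits $\{S(t)v:t\le T\}$ is totally bounded.
\end{proof}

\section{Perturbation of Ornstein--Uhlenbeck processes}\label{sect.perturb}

\subsection{Adapted controls}
Fix $T\in(0,1]$ and put $\tau_k:=2^{-k}T$. Functions on $[0,T]$ are extended by zero to negative times. On $L^1(0,T;E)$ consider the semigroup $(U(s)f)(t):=S(s)f(t-s)$ and the operators
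\[ \fM_\tau:=\frac1\tau\int_0^\tau U(s)\,ds,\qquad D_k:=2\big(2+U(\tau_k)\big)\big(\fM_{\tau_k}-\fM_{2\tau_k}\big). \]
Let $(R_k)_{k\ge1}$ be one of the two sequences $(\fM_{\tau_k})$ and $(D_k)$. Then $\tau_kU(\tau_k)R_k=\int\vartheta_k(s)U(s)\,ds$, where
\[ \vartheta_k=\one_{[\tau_k,2\tau_k)}\qquad\text{or}\qquad\vartheta_k=2\cdot\one_{[\tau_k,2\tau_k)}-\one_{[2\tau_k,4\tau_k)}, \]
respectively. In both cases $\sum_k\vartheta_k=1$ and $\sum_k|\vartheta_k|\le3$ on $(0,T)$. Hence, for $t\le T$,
\begin{equation}\label{eq.decomp}
(S*f)(t)=\sum_{k\ge1}S(\tau_k)y_k,\qquad y_k:=\tau_k(R_kf)(t-\tau_k),
\end{equation}
and $\sum_k\|S(\tau_k)y_k\|\le3K\|f\|_{L^1}$. The vector $y_k$ depends only on $f|_{[0,t-\tau_k]}$, and it vanishes if $\tau_k\ge t$.

Suppose that $\varphi$ is finite. Let $u_k$ be the minimal control which reaches $S(\tau_{k+1})y_k$ in time $\tau_{k+1}$, translated to the interval $[t-\tau_k,t-\tau_{k+1})$ and extended by zero. Then $\Phi_tu_k=S(\tau_k)y_k$. These intervals are disjoint, so $u:=\sum_ku_k$ has $L^2$-norm
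\[ c_f(t):=\Big(\sum_{k\ge1}\tau_k^2\,\big\|S(\tau_{k+1})(R_kf)(t-\tau_k)\big\|^2_{H_{Q_{\tau_{k+1}}}}\Big)^{1/2}. \]
If $c_f(t)<\infty$, then $\Phi_tu=(S*f)(t)$. If $f$ is a progressive process, then $u_k$ is $\cF_{t-\tau_k}$-measurable, so $u$ is progressive.

\begin{hyp}\label{h.control}
The function $t\varphi(t)$ is bounded on $(0,1]$. Moreover, for some $p\in[2,\infty)$ and one of the two choices of $(R_k)$,
\[ \|c_f\|_{L^p(0,T)}\le\kappa(T)\|f\|_{L^p(0,T;E)}\qquad\text{for all }f\in L^p(0,T;E), \]
where $\kappa(T)\to0$ as $T\downarrow0$.
\end{hyp}

\begin{prop}\label{p.verify}
Hypothesis \ref{h.control} holds under each of the conditions (a), (b), (c) of Theorem \ref{t.main}. It also holds if $(A,G)$ is diagonal and satisfies \eqref{eq.compact}.
\end{prop}

\begin{proof}
Put $\eps_k:=\tau_k\varphi(\tau_{k+1})$, so that
\begin{equation}\label{eq.cf}
c_f(t)^2\le\sum_k\eps_k^2\|(R_kf)(t-\tau_k)\|^2 .
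\end{equation}
Let $r=2$ in case (a) and $r=\infty$ in case (c). Since $\eps_k\le4t\varphi(t)$ for $\tau_{k+2}\le t\le\tau_{k+1}$, in all three cases $\|(\eps_k)\|_{\ell^r}\to0$ as $T\downarrow0$. Looking at $\eps_1$, we see that $t\varphi(t)\to0$.

In case (a) take $p=2$ and $R_k=\fM_{\tau_k}$. Then \eqref{eq.cf} gives the claim with $\kappa(T)=K\|(\eps_k)\|_{\ell^2}$.\smallskip

In cases (b) and (c) take $p=q$ and $R_k=D_k$. We use the norm from \eqref{eq.convex} and put $|f|^q:=\int_0^Te^{-q\omega t}\|f(t)\|^qdt$. The norm $|\cdot|$ inherits the first inequality in \eqref{eq.convex}, and each $U(s)$ is a contraction for it. We apply that inequality to $\fM_\tau f$ and $U(\tau)\fM_\tau f$, as in \cite[Lemma 3.1]{ant}. Their midpoint is $\fM_{2\tau}f$, so
\[ c\,|\fM_\tau f-\fM_{2\tau}f|^q\le|\fM_\tau f|^q-|\fM_{2\tau}f|^q . \]
For $\tau=\tau_k$ the right-hand sides telescope, and their sum is at most $|f|^q$. Thus $\sum_k|D_kf|^q\le6^qc^{-1}|f|^q$. H\"older's inequality in \eqref{eq.cf} now yields
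\[ \int_0^Tc_f(t)^q\,dt\le\|(\eps_k)\|_{\ell^r}^q\sum_k\|D_kf\|_{L^q}^q\le(6e^\omega)^qc^{-1}\|(\eps_k)\|_{\ell^r}^q\|f\|_{L^q}^q . \]

In the diagonal case, $t\varphi(t)$ is bounded by \eqref{eq.diagnorm} and \eqref{eq.compact}. Take $p=2$ and $R_k=\fM_{\tau_k}$. On each coordinate, $\fM_\tau$ is a convolution with a kernel of $L^1$-norm at most $1$. By \eqref{eq.diagnorm} we may therefore take
\[ \kappa(T)^2=4\sup_{\|x\|\le1}\sum_j\Big(\sum_{k\ge1}\psi(\lambda_j\tau_{k+1})\Big)w_jx_j^2 . \]
The inner sum is at most $C\min\{1,\lambda_jT\}$, so \eqref{eq.compact} implies $\kappa(T)\to0$.
\end{proof}

\subsection{Estimates for densities}
Fix an initial distribution. Let $Y$ be as in \eqref{eq.mild}, let $\gamma_t$ be the law of $Y(t)$, and let $\Gamma$ be the occupation measure of $Y$ on $[0,T]$. We write $C_p$ for the constant in the Burkholder--Davis--Gundy inequality in $L^p$.

\begin{thm}\label{t.pert}
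Assume Hypothesis \ref{h.control}. Let $\Psi\in L^p(\Gamma;E)$ and let $(\sigma_t)_{t\le T}$ be a bounded measurable family of signed measures on $E$ with
\[ \int_Eg\,d\sigma_t=\int_0^t\int_E\dual{\Psi(s,x)}{D\cT(t-s)g(x)}\,\gamma_s(dx)\,ds,\qquad g\in\cC,\ t\le T. \]
Then $T^{-1}\sigma_t(dx)\,dt=\rho\,\Gamma$, where $\|\rho\|_{L^p(\Gamma)}\le C_p\kappa(T)\|\Psi\|_{L^p(\Gamma;E)}$.
\end{thm}

\begin{proof}
Put $f(s):=\Psi(s,Y(s))$. Then
\begin{equation}\label{eq.cost}
\frac1T\int_0^T\E c_f(t)^p\,dt\le\kappa(T)^p\|\Psi\|_{L^p(\Gamma;E)}^p .
\end{equation}
Fix $t$ with $\E c_f(t)^p<\infty$ and let $u=\sum_ku_k$ be the control constructed above. By the Markov property of $Y$ and \eqref{eq.decomp},
\[ \int_Eg\,d\sigma_t=\E\dual{(S*f)(t)}{Dg(Y(t))}=\sum_k\E\dual{\Phi_tu_k}{Dg(Y(t))}. \]
Conditionally on $\cF_{t-\tau_k}$, the integral $\int u_k\,dW_H$ is centered and jointly Gaussian with the variables $\dual{Y(t)}{x^*}$, $x^*\in\tilde E^*$, and the covariance is $\dual{\Phi_tu_k}{x^*}$. By Gaussian integration by parts, the $k$th term equals $\E[g(Y(t))\int u_k\,dW_H]$. Summing over $k$,
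\[ \int_Eg\,d\sigma_t=\E\Big[g(Y(t))\int_0^tu\,dW_H\Big],\qquad g\in\cC . \]
Hence $\sigma_t=\rho_t\gamma_t$ with $\rho_t(Y(t))=\E[\int_0^tu\,dW_H\,|\,Y(t)]$, and $\|\rho_t\|^p_{L^p(\gamma_t)}\le C_p^p\,\E c_f(t)^p$. This holds for almost every $t$, and the claim follows from \eqref{eq.cost}.
\end{proof}

\begin{cor}\label{c.density}
Assume Hypothesis \ref{h.control}. Let $X=Y+S*f$, where $f$ is progressive with $\|f(t)\|\le m$, and suppose that $\theta:=C_pK\kappa(T)m\le\frac12$. Then the occupation measure of $X$ on $[0,T]$ equals $\rho\,\Gamma$, where $\|\rho-1\|_{L^p(\Gamma)}\le2\theta$.
\end{cor}

\begin{proof}
For $\delta\in(0,1)$ let $f^\delta:=\fM_\delta f$ and $X^\delta:=Y+S*f^\delta$. Then $\|f^\delta(t)\|\le Km$. The identities
\[ 2(\fM_\tau-\fM_{2\tau})=\fM_\tau(I-U(\tau)),\qquad(I-U(\tau))\fM_\delta=\frac\tau\delta(I-U(\delta))\fM_\tau \]
show that $\|D_kf^\delta\|_\infty\le Cm\tau_k/\delta$. Fix $t\le T$ and construct the control $u$ for $f^\delta$ with the choice $R_k=D_k$. Since $s\varphi(s)$ is bounded, \eqref{eq.cf} shows that $\|u\|_{L^2}\le C_\delta$, a deterministic constant independent of $t$.

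By Girsanov's theorem, $W_H+\int u\,ds$ is a cylindrical Wiener process under a measure $\mathbb Q$ which agrees with $\P$ on $\cF_0$, and $\|d\P/d\mathbb Q\|_{L^p(\mathbb Q)}\le e^{(p-1)C_\delta^2/2}$. Under $\mathbb Q$, the variable $X^\delta(t)=Y(t)+\Phi_tu$ has law $\gamma_t$. It follows that the occupation measure of $X^\delta$ has a density $\rho^\delta\in L^p(\Gamma)$.

Let $\bar f(s,x)$ be the conditional expectation of $f^\delta$ given $(s,X^\delta(s))=(s,x)$, taken on $[0,T]\times\Omega$. By \eqref{eq.duhamel}, Theorem \ref{t.pert} applies to $\sigma_t=\P(X^\delta(t)\in\cdot)-\gamma_t$ and $\Psi=\rho^\delta\bar f$. It gives $\|\rho^\delta-1\|_p\le\theta\|\rho^\delta\|_p$. As this norm is finite, $\|\rho^\delta-1\|_p\le2\theta$.

Finally, $S*f^\delta=\fM_\delta(S*f)\to S*f$ pointwise as $\delta\downarrow0$. So the occupation measures converge weakly, and the bound passes to the limit by weak compactness in $L^p(\Gamma)$.
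\end{proof}

\section{Well-posedness}\label{sect.well}
In view of Proposition \ref{p.verify}, the next result contains Theorem \ref{t.main}(1) and the implication (3)$\Rightarrow$(1) of Theorem \ref{t.diag}.

\begin{thm}\label{t.well}
Under Hypothesis \ref{h.control}, $[A,F,G]$ is well-posed for every drift. If $F$ is autonomous, the solutions are Markov processes with an irreducible transition function $P_t(x,\cdot)$, and for $t>0$ the map $x\mapsto P_t(x,\cdot)$ is uniformly continuous in total variation.
\end{thm}

For the proof, put $\theta(T):=C_pK\kappa(T)\|F\|_\infty$ and fix $T$ with $\theta(T)\le\frac12$. The same $T$ serves for all time shifts of $F$ and all initial distributions.

\subsection{Uniqueness in law}
Consider two solutions with the same initial distribution. By Corollary \ref{c.density}, their occupation measures on $[0,T]$ have densities $\rho,\rho'\in L^p(\Gamma)$. We subtract the two identities \eqref{eq.duhamel} and apply Theorem \ref{t.pert} with $\Psi=(\rho-\rho')F$. This gives $\|\rho-\rho'\|_p\le\frac12\|\rho-\rho'\|_p$, so $\rho=\rho'$. By continuity of paths, the one-dimensional distributions agree on $[0,T]$, and by iteration on $[0,\infty)$.

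We conclude as in \cite[Theorem 4.4.2]{ek}. Suppose that the joint distributions at times $t_1<\dots<t_n$ agree. Weight both probability measures by a normalized product $\prod_ih_i(X(t_i))$ of bounded positive functions. After time $t_n$ we obtain two solutions for the drift $F(t_n+\cdot,\cdot)$ with the same initial distribution. Their one-dimensional distributions agree, and so the original joint distributions agree at $n+1$ times.

\subsection{Existence of solutions}
Define $X_n$ on successive intervals of length $1/n$ by
\[ X_n(t)=Y(t)+V_n(t-\tfrac1n),\qquad V_n:=S*F(\cdot,X_n), \]
where $V_n=0$ at negative times. Then $X_n=Y+S*f_n$, where $f_n$ is $F(\cdot,X_n)$ delayed by $1/n$. By Corollary \ref{c.density}, the occupation densities of the $X_n$ are bounded in $L^p(\Gamma)\subset L^2(\Gamma)$.

For $t>0$ the operator $S(t)$ factors through $H_{Q_t}$ and is therefore compact on $E$. By Lemma \ref{l.compact}, the paths of all $V_n$ lie in one compact subset of $C([0,T];E)$. Thus the laws of the $X_n$ are tight, and $V_n(\cdot-\frac1n)-V_n\to0$ uniformly. Lemma \ref{l.limit} provides a solution on $[0,T]$ with the given initial distribution. Concatenation yields one on $[0,\infty)$.

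\subsection{The transition semigroup}
Let $F$ be autonomous and let $P_t(x,\cdot)$ be the law at time $t$ of the solution starting at $x$. The distance $\|P_t(x,\cdot)-P_t(y,\cdot)\|_\TV$ is nonincreasing in $t$. Indeed, weight each of the two solutions by the density of $P_s(x,\cdot)\wedge P_s(y,\cdot)$, evaluated at $X(s)$, and apply uniqueness after time $s$.

By Pinsker's inequality, the laws of $S(s)x+Z(s)$ and $S(s)y+Z(s)$ have distance at most $\varphi(s)\|x-y\|$. For all small $T\le t$, Corollary \ref{c.density} therefore gives
\[ \|P_t(x,\cdot)-P_t(y,\cdot)\|_\TV\le4\theta(T)+\frac1T\int_0^T\min\{2,\varphi(s)\|x-y\|\}\,ds . \]
Letting first $\|x-y\|\to0$ and then $T\to0$ proves uniform continuity. In particular, $P_t$ is a strongly Feller kernel. Conditioning on $X(0)$ shows that a solution with initial distribution $\nu$ has law $\nu P_t$ at time $t$. Applied after time $s$, under $\P$ conditioned on an event in $\cF_s$, this is the Markov property.

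For small $h>0$ we have $X(t)=S(h)X(t-h)+Z'+R$, where $\|R\|\le hK\|F\|_\infty$ and $Z'$ is a copy of $Z(h)$ independent of $X(t-h)$. The space $H_{Q_h}$ contains $S(s)E$ for $0<s\le h$, so it is dense in $E$. Hence $S(h)X(t-h)+Z'$ has full support. As $h$ is arbitrary, so has $X(t)$. This proves irreducibility and completes the proof of Theorem \ref{t.well}.\qed

\section{Failure of uniqueness}\label{sect.non}

\subsection{General equations}
In this subsection we assume that $\limsup_{t\downarrow0}t\varphi(t)>c_0>0$. Then the set $\Theta:=\{\tau\in(0,1]:\tau\varphi(\tau)>c_0\}$ accumulates at $0$.

\begin{lem}\label{l.pair}
For $\tau\in\Theta$ and $\ell\in E^*$ there are $v\in E$ and $x^*\in\tilde E^*$ with
\[ \|v\|\le1,\quad\dual{v}{\ell}\ge\tfrac14\|\ell\|,\quad\tau\dual{S(\tau)v}{x^*}=1,\quad\int_0^\tau\|G^*S(s)^*x^*\|_H^2\,ds\le\frac{16}{c_0^2}. \]
\end{lem}

\begin{proof}
For any $\ell_1,\ell_2\in E^*$ there is $v$ in the unit ball with $|\dual{v}{\ell_i}|\ge\frac14\|\ell_i\|$ for $i=1,2$. Indeed, if $\|v_i\|\le1$ and $\dual{v_i}{\ell_i}\ge\frac34\|\ell_i\|$, then one of $v_1$, $v_2$ and $\frac12(v_1+v_2)$ will do.

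By \eqref{eq.cm} there is $y^*\in\tilde E^*$ with $\int_0^\tau\|G^*S(s)^*y^*\|_H^2ds\le1$ and $\tau\|S(\tau)^*y^*\|>c_0$. Choose $v$ for $\ell$ and $S(\tau)^*y^*$, change its sign if necessary, and put $x^*:=y^*/(\tau\dual{S(\tau)v}{y^*})$.
\end{proof}

The drift will be built on a tree of time intervals. On each of them one linear functional of the solution, the phase, behaves like a scalar equation with small noise. It receives a small push from the next generation of intervals and amplifies it. The force used for this in turn pushes the phase of the previous generation.

\begin{proof}[Proof of Theorem \ref{t.main}(2)]
Put $d:=(200K^3)^{-1}$. Choose $L\ge2$ so large that $\delta:=d/(32L)$ satisfies $8e^{-L/4}\le\delta^2$. Define $\eta$, $\alpha$ and $M>0$ by
\[ \eta:=\frac{\delta e^{-L}}4,\qquad\alpha:=\frac1{128L},\qquad\frac{16L^2}{c_0^2M^2\eta^2}=\frac\alpha2 . \]

{\it Step 1 --} We construct the tree.

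A \emph{cell} is an interval $J=[a,b)$ of length $\tau_J\in\Theta$, together with a pair $(v_J,x_J^*)$ from Lemma \ref{l.pair}. The function $n_J(t):=\|S(b-t)^*x_J^*\|$ on $[a,b]$ satisfies $n_J(a)\ge1/\tau_J$, and $n_J(s)\le Kn_J(t)$ for $s\le t$. Hence
\[ (K\tau_J)^{-1}\le n_J(t)\le Kn_J(b). \]
Generation $0$ consists of one cell $J_0=[0,\tau_0)$, for which we take $\ell=0$.

Given a cell $J$, choose $\tau\in\Theta$ so small that
\[ \eps:=L\tau Kn_J(b)\le\frac{\alpha\delta^2}{48d}. \]
In particular, $\eps\le d/2$. Divide $J$ into three equal parts. In a part with left endpoint $t_0$, put $t_i:=t_0+i\tau$ and $m_i:=L\tau n_J(t_i)$, and let $N$ be the first integer with $\sum_{i<N}m_i\ge d$. Since $L\tau/(K\tau_J)\le m_i\le\eps$, this happens before the end of the part, and
\begin{equation}\label{eq.mass}
d\le\sum_{i<N}m_i\le\sum_{i\le N}m_i\le2d,\qquad N\tau\le\frac{2Kd}L\tau_J\le\frac{\tau_J}{12}.
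\end{equation}
The intervals $[t_i,t_{i+1})$, $0\le i<N$, are \emph{children} of $J$, and $m_i$ is the \emph{mass} of the $i$th child. Its pair is obtained from Lemma \ref{l.pair} with $\ell=S(b-t_i)^*x_J^*$. We call $[t_0,t_N)$ an \emph{input interval} of $J$, and the rest of the part a \emph{work interval} of $J$. Each work interval has length at least $\tau_J/4$.

The work intervals of all cells are pairwise disjoint, and the cells of generation $n$ have total length at most $4^{-n}$. For $t$ in the $j$th work interval of $J=[a,b)$, $j=0,1,2$, define
\[ e(t):=MS(t-a)v_J,\qquad F(t,x):=(-1)^j\sin\Big(\frac LM\dual{S(b-t)x}{x_J^*}\Big)e(t). \]
At all other times let $e$ and $F$ vanish. Then $F$ is a drift of the required form, and $\|e(t)\|\le KM$.\medskip

{\it Step 2 --} We introduce approximate solutions and good cells.

Fix $x\in E$, $n\ge1$ and a sign $\varsigma\in\{-1,1\}$. Change $F$ into $\varsigma e(t)$ on the work intervals of generation $n$, and into $0$ on those of later generations. The new drift is Lipschitz continuous in $x$, uniformly in $t$. So it has a pathwise solution
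\[ X=X_n^\varsigma=S(\cdot)x+Z+S*(\beta e), \]
where $\beta$ is a scalar process with $|\beta|\le1$. For a cell $J=[a,b)$ and $t\in[a,b]$ put
\[ \theta_J(t):=\varsigma\frac LM\dual{S(b-t)X(t)}{x_J^*},\qquad\zeta_J(t):=\frac LM\int_a^tG^*S(b-s)^*x_J^*\,dW_H(s). \]
By \eqref{eq.phase},
\begin{equation}\label{eq.theta}
d\theta_J(t)=\varsigma\beta(t)\frac LM\dual{S(b-t)e(t)}{x_J^*}\,dt+\varsigma\,d\zeta_J(t).
\end{equation}
On the work intervals of $J$ the coefficient of $dt$ is $\varsigma\beta L/\tau_J$. If $J$ has generation less than $n$, then $\varsigma\beta=(-1)^j\sin\theta_J$ on its $j$th work interval.

We declare all cells of generation $n$ \emph{good}. A cell $J$ of an earlier generation is good if $\sup|\zeta_J|\le\eta$ and, in each of its input intervals, the children that are not good have total mass at most $\delta$. This event depends only on the increments of $W_H$ in $J$.

We claim that each of these cells is good with probability at least $1-\alpha$. Suppose that this holds for the children of $J$. They are good independently of each other. By \eqref{eq.mass}, the mass of the bad children in one input interval has mean at most $2d\alpha=\delta/2$ and variance at most $2d\eps$. So it exceeds $\delta$ with probability at most $8d\eps/\delta^2\le\alpha/6$. By Doob's inequality and the choice of $M$, $\P(\sup|\zeta_J|>\eta)\le\alpha/2$. The claim follows by backward induction.\medskip

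{\it Step 3 --} Let $\mathrm w(J)$ be the union of the work intervals of $J$. We show that every good cell satisfies
\begin{equation}\label{eq.push}
\varsigma\int_{\mathrm w(J)}\beta(t)\,dt\ge\frac{\tau_J}L,
\end{equation}
and that $\theta_J(b)-\theta_J(a)\ge3$ if its generation is less than $n$.

In generation $n$, \eqref{eq.push} holds since $\varsigma\beta=1$ on $\mathrm w(J)$. Let $J$ be a good cell of an earlier generation, and assume \eqref{eq.push} for its good children. We first estimate the integral of the $dt$-term in \eqref{eq.theta} over an input interval of $J$.

Let $I$ be the $i$th child. On $\mathrm w(I)$, the factor $\frac LM\dual{S(b-t)e(t)}{x_J^*}$ is the constant $L\dual{S(b-t_i)v_I}{x_J^*}$, which lies between $m_i/(4\tau)$ and $m_i/\tau$. So $\mathrm w(I)$ contributes at most $m_i$ in modulus, and at least $m_i/(4L)$ if $I$ is good. The set $I\setminus\mathrm w(I)$ has length at most $6Kd\tau/L$, and there the factor has modulus at most $LK^2n_J(t_{i+1})=K^2m_{i+1}/\tau$. Together, these sets contribute at most $12K^3d^2/L\le2\delta$ in modulus. The integral over the input interval is therefore at most $2d+2\delta\le3d$, and at least
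\[ \frac{d-\delta}{4L}-\delta-2\delta\ge4\delta . \]
The noise contributes at most $2\eta\le\delta$. Thus $\theta_J$ increases by at least $2\delta$ over each input interval.

Next consider the $j$th work interval and an integer $k\equiv j\pmod2$. We claim that if $\theta_J\ge k\pi+\delta$ at its beginning, then $\theta_J\ge(k+1)\pi-\delta$ at its end. Without noise, $y=\theta_J-k\pi$ would solve $y'=(L/\tau_J)\sin y$. The solution starting at $\delta$ satisfies $\tan(y/2)=e^{Lt/\tau_J}\tan(\delta/2)$. For $t\ge\tau_J/4$ this gives
\[ \pi-y\le4e^{-L/4}/\delta\le\delta/2 . \]
Solutions starting above $\delta$ stay above this one. By Gronwall's lemma, the noise changes the solution by at most $2\eta e^L=\delta/2$. This proves the claim.

Now choose an even $k$ with $k\pi\le\theta_J(a)<(k+2)\pi$. Applying the last two paragraphs to the three parts of $J$ in turn, we obtain $\theta_J(b)\ge(k+3)\pi-\delta$. Hence $\theta_J(b)-\theta_J(a)\ge\pi-\delta\ge3$. Subtracting the contributions of the input intervals and of the noise,
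\[ \frac L{\tau_J}\,\varsigma\int_{\mathrm w(J)}\beta(t)\,dt\ge3-9d-\eta\ge1, \]
which is \eqref{eq.push}.\medskip

{\it Step 4 --} We pass to the limit.

By Steps 2 and 3, applied to $J_0$,
\begin{equation}\label{eq.sign}
\P\Big(\varsigma\frac LM\dual{X_n^\varsigma(\tau_0)-S(\tau_0)x}{x_{J_0}^*}\ge3\Big)\ge1-\alpha>\frac12 .
\end{equation}
The laws of the $X_n^\varsigma$ on $C([0,\tau_0];E)$ are tight by Lemma \ref{l.compact}. The drift was changed only on a set of times of measure at most $4^{-n}$, and $F(t,\cdot)$ is continuous. By Lemma \ref{l.limit}, every limit point is the law of a solution of $[A,F,G]$ starting at $x$. It extends to $[0,\infty)$ since $F$ vanishes after time $\tau_0$. The event in \eqref{eq.sign} is closed, so the estimate survives in the limit. The events for $\varsigma=1$ and $\varsigma=-1$ are disjoint, and hence the two solutions have different laws.
\end{proof}

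\begin{rem}
Assume $(\mathrm C_2)$ and let $\Lambda:=\limsup_{t\downarrow0}t\varphi(t)\in(0,\infty)$. The proof of Proposition \ref{p.verify} gives $\kappa(T)\le C\Lambda$ for small $T$, and existence and uniqueness in Section \ref{sect.well} need only one $T$ with $\theta(T)\le\frac12$. So $[A,F,G]$ is well-posed whenever $\|F\|_\infty\le c_1/\Lambda$. The drift above, with $c_0=\Lambda/2$, has $\|F\|_\infty\le KM=c_2/\Lambda$. The constants $c_1,c_2>0$ depend only on $E$ and $\bS$.
\end{rem}

\subsection{Diagonal equations}
Now we have many independent coordinates, and some of them can take over the role of the time variable.

\begin{proof}[Proof of Theorem \ref{t.diag}]
Only (2)$\Rightarrow$(3) remains. Assume that \eqref{eq.compact} fails. Write $[x]_N^2:=\sum_{j\ge N}w_jx_j^2$ and $[x]:=[x]_1$. There is $c>0$ with $\sup_{\|x\|\le1}[x]_N>3c$ for all $N$. Put $M:=100/c$.\medskip

{\it Step 1 --} For every $N$ there is $v\in\operatorname{span}\{e_j:j\ge N\}$ with $\|v\|\le1$ and $[v]\ge c$.

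The sets $\{[x]_N>3c\}$ are open. So we find finitely supported vectors $y_n$ in the unit ball with $[y_{n+1}]_{N_n}>3c$, where $N_n>n$ lies beyond the supports of $y_1,\dots,y_n$. By compactness in finite dimensions, there are $n'>n\ge N$ with $\|\sum_{j<N}\dual{y_{n'}-y_n}{e_j^*}e_j\|\le1$. Remove this sum from $y_{n'}-y_n$ and divide by $3$.\smallskip

We call such a vector a \emph{block} and associate with it
\[ v^*:=[v]^{-2}\sum_jw_j\lambda_j\dual{v}{e_j^*}e_j^*,\qquad k(t):=\dual{S(t)v}{v^*},\qquad\zeta(t):=M^{-1}\dual{Z(t)}{v^*}. \]
The function $k$ is a finite convex combination of the probability densities $\lambda_je^{-\lambda_jt}$, $j\ge N$. The Gaussian process $\zeta$ has variance at most $(cM)^{-2}$. Thus $b(t):=\one_{\{\zeta(t)<-1/16\}}$ satisfies $\E b(t)\le\frac1{32}$. Moreover, the correlation coefficient of $\zeta(s)$ and $\zeta(t)$ lies in $[0,e^{-\lambda|t-s|}]$, where $\lambda:=\min_{j\ge N}\lambda_j$. The same bound holds for each coordinate $\dual{Z}{e_j^*}$ with $j\ge N$.

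Let $\|\cdot\|_1$ be the norm of $L^1(\Omega\times(0,1))$, and let $*$ denote convolution in time over $(0,t)$. Let $\chi(t)$ be the indicator of the event that one of these Gaussian processes lies in a given Borel set at time $t$. Gebelein's inequality, which follows by expanding in Hermite polynomials, gives $|\operatorname{Cov}(\chi(s),\chi(t))|\le e^{-\lambda|t-s|}$. Hence, for a bounded function $k'$ and a $[0,1]$-valued process $P$ independent of $\chi$,
\begin{equation}\label{eq.average}
\big\|k'*\big(P(\chi-\E\chi)\big)\big\|_1\le\|k'\|_\infty\sqrt{2/\lambda}.
\end{equation}

{\it Step 2 --} We construct the drift.

We choose in turn an index $j_1$, a block $v_1$, an index $j_2$, a block $v_2$, and so on, each beyond all indices used before. Let $v_n^*,k_n,\zeta_n,b_n$ be associated with $v_n$, and put
\[ \chi_n(x):=\one_{\{\dual{x}{e_{j_n}^*}>0\}},\qquad P_n:=\chi_1\cdots\chi_n,\qquad a_n:=P_{n+1}(1-\chi_{n+2}). \]
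We use the same symbols for these functions evaluated along $Z$. Note that $\E\chi_n(t)=\frac12$ for $t>0$. The choices can be made so that
\[ \Delta_n:=|k_n*a_n-\tfrac14P_n|+2|k_n*(b_{n+1}-\E b_{n+1})|\quad\text{satisfies}\quad\|\Delta_n\|_1\le256^{-n}. \]
To see this, write
\[ k_n*a_n-\tfrac14P_n=\tfrac14(k_n*P_n-P_n)+\tfrac12k_n*\big(P_n(\chi_{n+1}-\tfrac12)\big)-k_n*\big(P_{n+1}(\chi_{n+2}-\tfrac12)\big). \]
The first term is made small when we choose $v_n$, because the kernels $k$ form an approximate identity as $N\to\infty$. By \eqref{eq.average}, the other two are made small when we choose $j_{n+1}$ and $j_{n+2}$, and the term with $b_{n+1}$ when we choose $v_{n+1}$. Each choice has to meet at most two requirements.

With $h(y):=\max\{-1,\min\{1,16y\}\}$, define
\[ F(x):=M\sum_{n\ge1}a_n(x)\,h\big(M^{-1}\dual{x}{v_{n+1}^*}\big)\,v_n . \]
At most one $a_n(x)$ is nonzero, so $F$ is an autonomous drift with $\|F\|_\infty\le M$. Suppose that continuous adapted processes $\xi_n$ solve
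\begin{equation}\label{eq.chain}
\xi_n=\zeta_n+k_n*\big(a_nh(\xi_{n+1})\big),\qquad n\ge1 .
\end{equation}
Put $X:=Z+M\,S*\sum_na_nh(\xi_{n+1})v_n$. As the index sets are disjoint, $\chi_n(X)=\chi_n(Z)$ and $M^{-1}\dual{X}{v_n^*}=\xi_n$. So $X$ is a solution of $[A,F,G]$ starting at $0$.\medskip

{\it Step 3 --} We find two solutions of \eqref{eq.chain}.

Fix $m\ge2$, replace $h(\xi_m)$ by $1$, and solve \eqref{eq.chain} for $n=m-1,\dots,1$. Since $k_n,a_n\ge0$ and $h$ is nondecreasing, the resulting processes $\xi_n^m$ decrease with $m$. By dominated convergence, their limits $\xi_n^+$ solve \eqref{eq.chain}.

For $n<m$ put $\eps_n:=\frac12P_n(1-h(\xi_n^m))\in[0,1]$, and let $\eps_m:=0$. With $r_n:=(\eps_n-b_n)^+$ we have
\[ \xi_n^m\ge\zeta_n+k_n*a_n-2k_n*\eps_{n+1}\ge\zeta_n+\tfrac14P_n-\tfrac1{16}-\Delta_n-2k_n*r_{n+1}. \]
Where $r_n>0$, we have $P_n=1$, $\zeta_n\ge-\frac1{16}$ and $\xi_n^m<\frac1{16}$. There, $\Delta_n+2k_n*r_{n+1}>\frac1{16}$. Consequently $\|r_n\|_1\le16\|\Delta_n\|_1+32\|r_{n+1}\|_1$. Since $r_m=0$,
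\[ \|\eps_1\|_1\le\|b_1\|_1+\|r_1\|_1\le\frac1{32}+16\sum_{n\ge1}32^{n-1}256^{-n}=\frac1{32}+\frac1{14}<\frac18 . \]
Letting $m\to\infty$, we obtain $\E\int_0^1P_1h(\xi_1^+)\,dt\ge\frac14$.

Now carry out the same construction with $(-\zeta_n)$ in place of $(\zeta_n)$ and change the sign of the result. As $h$ is odd, this gives a second solution $(\xi_n^-)$ of \eqref{eq.chain}. The family $(\zeta_n)$ is symmetric and independent of $(\chi_n)$, so $\E\int_0^1P_1h(\xi_1^-)\,dt\le-\frac14$. Thus the two corresponding solutions of $[A,F,G]$ have different laws.
\end{proof}

\section{Examples}\label{sect.examples}

\subsection{Sharpness of the conditions}
Let $E=\tilde E$ have a normalized Schauder basis $(e_j)$, and let $H=\ell^2$. Take positive numbers with $2^{-1/4}\eps_j\le\eps_{j+1}\le\eps_j$, and put
\[ \lambda_j:=2^j,\quad g_j:=2^{-j/2}\eps_j^{-1},\quad S(t)x:=\sum_je^{-\lambda_jt}x_je_j,\quad Gh:=\sum_jg_jh_je_j . \]
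Summation by parts shows that $\bS$ is a bounded, strongly continuous semigroup. Since $g_j\le C2^{-j/4}$, the series defining $Z$ converges locally uniformly in $E$. So Hypothesis \ref{h.standing} holds, and $(A,G)$ is diagonal with $w_j=\eps_j^2$. By \eqref{eq.diagnorm}, whatever the space $E$,
\[ t\varphi(t)\asymp\eps_j\qquad\text{for }2^{-j}\le t\le2^{1-j}. \]

For $E=\ell^q$ with $2<q<\infty$, the semigroup is contractive. By H\"older's inequality and its converse, \eqref{eq.compact} is equivalent to $(\eps_j)\in\ell^r$, where $\frac1r=\frac12-\frac1q$. For $E=c_0$ it is equivalent to $(\eps_j)\in\ell^2$. Thus, for every rate in this family that fails the integral test in (a) or (b), uniqueness fails for some autonomous drift on $c_0$ or $\ell^q$, respectively. On $\ell^2$, the same rate gives well-posedness as soon as $\eps_j\to0$.

A Hilbert space also has a normalized conditional basis for which some vector satisfies $\sum_jx_j^2=\infty$; take any conditional basis \cite[Section 9.5]{ak} or its dual. Let $\eps_j\downarrow0$ so slowly that $\sum_j\eps_j^2x_j^2=\infty$. Then $t\varphi(t)\to0$, but \eqref{eq.compact} fails. So quasi-contractivity is needed in (c).

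\subsection{The heat equation on the circle}
Let $E=\tilde E=L^p(\mathbb T)$ with $1\le p\le2$, $H=L^2(\mathbb T)$ and $A=\Delta-1$. Let $G$ be the Fourier multiplier with symbol $(1+|n|)^{-\alpha}\log^\beta(e+|n|)$, where $\alpha>0$ and $\beta\in\mathbb R$. Then $Z$ is continuous in $L^2(\mathbb T)$. The pair $(A,G)$ is diagonal for the trigonometric system, with $w_n\asymp(1+|n|)^{2\alpha-2}\log^{-2\beta}(e+|n|)$.

Put $\alpha_p:=\frac32-\frac1p$. By Theorem \ref{t.diag}, the equation is well-posed for every bounded, measurable $F:L^p\to L^p$ if and only if
\[ \alpha<\alpha_p,\qquad\text{or}\qquad\alpha=\alpha_p\ \text{ and }\ \beta>\begin{cases}0&\text{if }1<p\le2,\\ \frac12&\text{if }p=1.\end{cases} \]
Indeed, these conditions imply \eqref{eq.compact}, by the Sobolev embedding $L^p\subset H^{1/2-1/p}$ if $p>1$ and by the boundedness of the Fourier coefficients if $p=1$. For the converse, test \eqref{eq.compact} with Fej\'er kernels, whose $L^p$-norm is of order $N^{1-1/p}$ in degree $N$. The same kernels show that $t\varphi(t)\gtrsim|\log t|^{-\beta}$ when $\alpha=\alpha_p$, so that \eqref{eq.kunze} would require $\beta>1$.

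\subsection{Non-commuting noise}
Let $E=\tilde E$ be a Hilbert space, and let $-A$ be associated with a bounded coercive form on a densely embedded Hilbert space $V$. The form need not be symmetric; elliptic operators in divergence form with bounded measurable coefficients are typical examples. Then $\bS$ is contractive and $\int_0^\infty\|S(s)x\|_V^2\,ds\le C\|x\|^2$. Let $G$ be injective and satisfy Hypothesis \ref{h.standing}. Assume that $V\subset GH$ and that $G^{-1}:V\to H$ is compact.

By Ehrling's lemma, $\|G^{-1}y\|_H^2\le\eps\|y\|_V^2+C_\eps\|y\|^2$ for every $\eps>0$. As in \cite[Section 6]{kunze}, the control $u(s)=t^{-1}G^{-1}S(s)x$ reaches $S(t)x$ at time $t$. Hence $t^2\varphi(t)^2\le C\eps+C_\eps t$, and condition (c) of Theorem \ref{t.main} holds. So $[A,F,G]$ is well-posed for every drift, with no quantitative assumption on the compactness.

\end{document}
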